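\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\sM}{\mathsf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bh}{\mathbf h}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
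\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The micropolar fluid system in $BMO^{-1}$]{Global well-posedness for the micropolar fluid system in $BMO^{-1}$ and the sharp regularity of the microrotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the 3-D micropolar fluid system is globally well-posed for small velocities in $BMO^{-1}$ and small microrotations in a space larger than $BMO^{-1}$, for arbitrary positive viscosities. We then determine how rough the microrotation may be. If the velocity lies in a critical Besov or Sobolev space built on $L^p$ and the microrotation has $s$ derivatives in $L^q$, the threshold is $s=\max\{\frac3q-2,\,-1-\frac3p,\,-\frac32\}$. Below it the solution map is discontinuous at the origin, and we also decide the borderline cases. Finally, the microrotation may contain an arbitrarily large Lipschitz gradient field.
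\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Cauchy problem for an incompressible micropolar fluid in $\R^+\times\R^3$:
\begin{equation}\label{eq:MP}
\left\{\begin{aligned}
&\partial_tu-(\chi+\nu)\Delta u+u\cdot\nabla u+\nabla\pi-2\chi\nabla\times\omega=0,\\
&\partial_t\omega-\mu\Delta\omega-\kappa\nabla\dv\omega+4\chi\omega+u\cdot\nabla\omega-2\chi\nabla\times u=0,\\
&\dv u=0,\qquad (u,\omega)|_{t=0}=(u_0,\omega_0).
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$, the microrotation $\omega$ and the pressure $\pi$. The viscosities $\nu,\chi,\mu>0$ and $\kappa\ge0$ are fixed but arbitrary. Eringen \cite{Er} proposed the model for fluids that carry small rigid particles with a spin of their own. The book \cite{Lu} describes the physical background and the theory of weak and strong solutions.

When $\chi=0$ and $\omega=0$, \eqref{eq:MP} becomes the Navier--Stokes system. Its small data theory passes from $\dot H^{1/2}$ and $L^3$, through the Besov spaces $\dot B^{3/p-1}_{p,\infty}$ with $p<\infty$, to the theorem of Koch and Tataru \cite{KT} in $BMO^{-1}$; see \cite{BCD,LR}. In the larger space $\dot B^{-1}_{\infty,\infty}$ the problem is ill-posed \cite{BP,Yo}.

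For \eqref{eq:MP}, Ferreira and Villamizar-Roa \cite{FV} treated small pseudo-measure data. Chen and Miao \cite{CM} proved global well-posedness for small $(u_0,\omega_0)\in\dot B^{3/p-1}_{p,\infty}$ with $2\le p<6$, and Song \cite{So1} extended this to all $p<\infty$. Ferreira and Precioso \cite{FP} worked in Besov--Morrey spaces. Zhu \cite{Zh} reached the Fourier--Besov space $\dot{FB}^{-1}_{1,2}$ and proved ill-posedness in $\dot B^{-1}_{\infty,r}$ for $r>2$. All the well-posedness classes just listed lie in $BMO^{-1}$, and to our knowledge $BMO^{-1}$ itself has not been reached.

Two papers treat $\omega_0$ differently from $u_0$. Song \cite{So2} requires the low frequencies of $\omega_0$ to be only in $\dot B^{3/p}_{p,r}$, for $p<6$. Fern\'andez-Dalgo \cite{FD} observed that, once lower order terms are dropped, \eqref{eq:MP} is invariant under
\begin{equation}\label{eq:scaling}
(u,\omega)\longmapsto\big(\lambda u(\lambda^2t,\lambda x),\ \lambda^2\omega(\lambda^2t,\lambda x)\big).
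\end{equation}
He constructed local solutions for small data in $H^{1/2}\times H^{-1/2}$ when the viscosities are large.

We prove the analogue of the Koch--Tataru theorem, and we find the exact regularity that $\omega_0$ needs. The scaling \eqref{eq:scaling} suggests that $\omega_0$ can always be one derivative rougher than $u_0$. This turns out to be false, for the following heuristic reason. Waves of frequency $N$ live for a time $N^{-2}$. If $u$ and $\omega$ have amplitudes $N^{1-\theta}$ and $N^{1+\theta}$, then $u\cdot\nabla\omega$ sends an amount of order one to low frequencies. So any loss in $\omega$ beyond $BMO^{-1}$ must be paid for by a gain in $u$. Moreover, such an $\omega$ creates a velocity of amplitude $N^\theta$, which is at most $N^{1-\theta}$ only if $\theta\le\frac12$. We therefore use a family of pairs of spaces indexed by $\theta\in[0,\frac12]$.

There are two difficulties in the proof. First, Carleson measure estimates need pointwise bounds on the Green matrix of the coupled linear system. We get Gaussian bounds for all times from an energy inequality at complex frequencies, in the spirit of Davies \cite{Da}. The transformation of the unknowns used in \cite{CM} is then not needed. Second, $u\otimes\omega$ has size $t^{-3/2}$ near $t=0$, so the product structure must be used. For $\theta=0$ we rely on one $L^2$ estimate for the whole system, modelled on \cite{KT} and on the decomposition of Auscher and Frey \cite{AF}. For $\theta>0$ we use Hedberg's pointwise argument \cite{He}. The counterexamples follow the second iterate method of \cite{BT,BP,Yo}, which was applied to \eqref{eq:MP} in \cite{Zh}.

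Write $z=(u,\omega)$. Let $G(t)$ be the semigroup of the linear part of \eqref{eq:MP}, let $\bP$ be the Leray projection, and put $\Pi=\diag(\bP,I)$. A \emph{mild solution} is a solution of
\begin{equation}\label{eq:mild}
z=G(t)z_0-\cB(z,z),\qquad \cB(z,z')(t)=\sum_{i=1}^3\int_0^tG(t-\tau)\Pi\,\partial_i(u_iz')(\tau)\,d\tau .
\end{equation}
With $Q(x,r)=(0,r^2)\times B(x,r)$ and $0<\alpha\le1$, set
\begin{gather*}
\|f\|_{\cC}=\sup_{x,\,r>0}\Big(\frac1{r^3}\iint_{Q(x,r)}|f|^2\Big)^{\frac12},\qquad
\|h\|_{\sM_\alpha}=\sup_{x,\,0<r\le1}\Big(\frac1r\int_{B(x,r)}|h|^{\frac2\alpha}\Big)^{\frac\alpha2},\\
S_\beta f(x)=\Big(\int_0^1t^\beta|f(t,x)|^2\,dt\Big)^{\frac12}.
\end{gather*}

\begin{definition}
For $0\le\theta\le\frac12$, let $Z_\theta=X_\theta\times Y_\theta$, where
\begin{align*}
\|u\|_{X_\theta}&=\sup_{t>0}t^{\frac12}\|u(t)\|_\infty+\|u\|_{\cC}+\|S_{-\theta}u\|_{\sM_\theta},\\
\|\omega\|_{Y_\theta}&=\sup_{t>0}\min\{t,t^{\frac34}\}\|\omega(t)\|_\infty+\|S_\theta\omega\|_{\sM_{1-\theta}}.
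\end{align*}
The last term in $X_\theta$ is omitted if $\theta=0$. The data spaces $\cU_\theta,\cW_\theta\subset\cS'$ are defined by the norms
\[
\|u_0\|_{\cU_\theta}=\|e^{t\Delta}u_0\|_{X_\theta},\qquad \|\omega_0\|_{\cW_\theta}=\|\one_{t\le1}e^{t\Delta}\omega_0\|_{Y_\theta}.
\]
We write $\|z_0\|_{(\theta)}=\|u_0\|_{\cU_\theta}+\|\omega_0\|_{\cW_\theta}$. Initial velocities are always divergence free.
\end{definition}

Thus $\cU_0=BMO^{-1}$. A homogeneous version of $\cW_0$ was used by Diebou \cite{Di} for the density in chemotaxis-fluid models. Carleson norms with power weights in time appear in Xiao's work \cite{Xi} on the Navier--Stokes equations.

We now state the results.

\begin{theorem}\label{thm:main}
Let $0\le\theta\le\frac12$. There are $c,M>0$ such that, if $\|z_0\|_{(\theta)}\le c$, then \eqref{eq:MP} has a global mild solution with
\[
\|z\|_{Z_\theta}\le M\|z_0\|_{(\theta)}.
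\]
It is smooth for $t>0$, tends to $z_0$ in $\cS'$ as $t\to0$, and is a Lipschitz function of $z_0$ with values in $Z_\theta$. It is unique among mild solutions $z'\in Z_\theta$ such that $\|\one_{t<T}z'\|_{Z_\theta}\le Mc$ for some $T>0$. If $\theta=0$, then moreover
\begin{equation}\label{eq:persist}
\sup_{t>0}\big(\|u(t)\|_{BMO^{-1}}+\|\omega(t)\|_{\cW_0}\big)\le C\big(\|u_0\|_{BMO^{-1}}+\|\omega_0\|_{\cW_0}\big).
\end{equation}
\end{theorem}

\begin{remark}
By Lemma \ref{lem:embed}, $\cW_0$ contains $BMO^{-1}$, $L^\infty$, $W^{-1,3}$, $H^{-1/2}$ and $L^{3/2}$. So the case $\theta=0$ covers small data in $BMO^{-1}\times BMO^{-1}$. It also gives global solutions for small data in $\dot H^{1/2}\times H^{-1/2}$, with no condition on the viscosities.
\end{remark}

The next theorem shows that this family gives the whole admissible range in the Besov and Sobolev scales.

\begin{theorem}\label{thm:range}
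Put $\theta_p=\min\{\frac3p,\frac12\}$. Let $s\in\R$ and let $E$ be one of the spaces
\begin{align*}
&\textup{(B)}\quad \dot B^{\frac3p-1}_{p,\infty}\times B^s_{q,\infty}, &&1\le p<\infty,\quad 1\le q\le\infty,\\
&\textup{(W)}\quad \dot W^{\frac3p-1,p}\times W^{s,q}, &&1<p\le\infty,\quad 1<q<\infty,
\end{align*}
where $\dot W^{-1,\infty}$ means $BMO^{-1}$. Consider the conditions
\begin{align}
&s\ge\tfrac3q-2,\label{eq:C1}\\
&s>-1-\theta_p\ \text{ in case \textup{(B)}},\qquad s\ge-1-\theta_p\ \text{ in case \textup{(W)}}.\label{eq:C2}
\end{align}
\begin{enumerate}
\item[(i)] If both hold, then $E\hookrightarrow\cU_\theta\times\cW_\theta$ for some $\theta\in[0,\frac12]$. Hence Theorem \ref{thm:main} applies to all small data in $E$.
\item[(ii)] If \eqref{eq:C2} fails, there are Schwartz data $z_0^n\to0$ in $E$ with global classical solutions such that, for every $t\in(0,1]$, $\omega^n(t)$ does not tend to $0$ in $\cS'$.
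\item[(iii)] If \eqref{eq:C1} fails, there are Schwartz data $z_0^n\to0$ in $E$ with global classical solutions, and times $t_n\to0$, such that $\liminf_n\|u^n(t_n)\|_{\dot B^{-1}_{\infty,\infty}}>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Take $u_0=0$ and $\omega_0=N^\lambda\phi(x)(0,\cos Nx_1,-\sin Nx_1)$ with $\phi\in\cS$. As $N\to\infty$, these data are small in one of the spaces of \cite{CM} if $\lambda<\frac12$, and in $BMO^{-1}$ if $\lambda<1$. Our results apply for all $\lambda<\frac32$, and part (ii) shows that no space in either scale goes beyond the regularity $-\frac32$.
\end{remark}

In the setting of \cite{CM} the solution also stays in the space of the data. Let $E^{p,\sigma}$ be the space with norm
\[
\|(u,\omega)\|_{E^{p,\sigma}}=\sup_{j\in\mathbb Z}2^{j(\frac3p-1)}\big(\|\Delta_ju\|_p+\min\{1,2^{-\sigma j}\}\|\Delta_j\omega\|_p\big).
\]
For $\sigma=0$ this is $\dot B^{3/p-1}_{p,\infty}$. In general $\omega$ has $\sigma$ fewer derivatives at high frequencies.

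\begin{theorem}\label{thm:besov}
Let $\frac32<p<\infty$ and $\sigma\ge0$. If
\begin{equation}\label{eq:sigma}
\sigma\le1\quad\text{and}\quad\sigma<\tfrac6p,
\end{equation}
then all sufficiently small $z_0\in E^{p,\sigma}$ are covered by Theorem \ref{thm:main}, and
\[
\sup_{t>0}\|z(t)\|_{E^{p,\sigma}}\le C\|z_0\|_{E^{p,\sigma}}.
\]
If \eqref{eq:sigma} fails, this estimate is false in every neighbourhood of the origin, even for Schwartz data.
\end{theorem}

\begin{remark}
In the range $2\le p<6$ of \cite{CM}, a full derivative can thus be removed from $\omega_0$. This is possible exactly when $p<6$.
\end{remark}

Our last result uses the damping of $\omega$ at low frequencies. Perturbations of flows with a potential microrotation were studied by Stevenson and Tice \cite{ST}.

\begin{theorem}\label{thm:large}
Let $0\le\theta\le\frac12$. There are $c,C>0$ such that, if $g$ is a Lipschitz vector field and
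\[
\|u_0\|_{\cU_\theta}+\|\omega_0\|_{\cW_\theta}+\|\nabla\times g\|_{BMO^{-1}}\le c\,e^{-C\|\nabla g\|_\infty},
\]
then \eqref{eq:MP} has a global solution with data $(u_0,\omega_0+g)$. It satisfies $(u,\omega-\Omega)\in Z_\theta$, where $\Omega=e^{t(\mu\Delta+\kappa\nabla\dv-4\chi)}g$.
\end{theorem}

\begin{remark}
A gradient field $g$ may be arbitrarily large. The theorem also contains the data of \cite{So2}, with $g$ the low frequency part of the microrotation. More generally it covers small microrotations in $\cW_\theta+BMO$. Indeed, for $f\in BMO$ take $g=e^\Delta f$ and note that $\|e^{t\Delta}(f-g)\|_\infty\le C\log(1+1/t)\|f\|_{BMO}$.

We do not claim uniqueness outside the class in Theorem \ref{thm:main}. Sharpness is asserted only within the scales of Theorems \ref{thm:range} and \ref{thm:besov}.
\end{remark}

\noindent{\bf Notation.} Implicit constants depend only on the viscosities and the exponents. We put $a=\nu+\chi$, $b=2\chi$ and
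\[
\Phi_t(x)=t^{\frac12}(t^{\frac12}+|x|)^{-4},\qquad \cM h=\sup_{0<t\le1}\Phi_t*|h|,\qquad [F]_r=\sup_x\iint_{Q(x,r)}|F|.
\]

Section 2 collects the properties of the function spaces, and Section 3 treats the Green matrix. Sections 4--7 prove the four theorems in the order stated.

\section{Littlewood--Paley theory and function spaces}

We denote by $\Delta_j$ the homogeneous dyadic blocks, and we use Bernstein's inequalities and the Besov and Sobolev embeddings freely. We also need the following classical facts.

\begin{enumerate}
\item[(F1)] (\cite{BCD,Tr}) For $1\le p\le\infty$, $\|\Delta_je^{t\Delta}f\|_p\ls e^{-c4^jt}\|\Delta_jf\|_p$. For $s<0$ and $t\le1$, $\|e^{t\Delta}f\|_p\ls t^{s/2}\|f\|_{B^s_{p,\infty}}$. For $s<0$ and $1<p<\infty$, $\|S_{-1-s}(e^{t\Delta}f)\|_p\ls\|f\|_{W^{s,p}}$.
\item[(F2)] (\cite{KT,LR}) The space $BMO^{-1}$ of divergences of $BMO$ fields has the equivalent norms $\|e^{t\Delta}f\|_{\cC}$ and $\|e^{t\Delta}f\|_{X_0}$. It contains $\dot B^{3/p-1}_{p,\infty}$ for $p<\infty$. The kernel of $e^{t\Delta}\bP\partial_i$ is $O(t^{-1/2}\Phi_t)$.
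\item[(F3)] (Fefferman--Stein, see \cite{St}) For $1<m<\infty$, the Hardy--Littlewood maximal operator is bounded on $L^m_x$ and on $L^m_x(L^2_t)$.
\item[(F4)] (Carleson, see \cite{St}) If $f^*(x)=\sup_{|y-x|<\sqrt t}|f(t,y)|$, then $\iint|u|^2|f|^2\ls\|u\|_\cC^2\|f^*\|_2^2$.
\end{enumerate}

Covering $\R^3$ by balls of radius $r$ gives
\begin{equation}\label{eq:cover}
\int_0^{r^2}\!\!\int_{\R^3}\Big(1+\frac{|y-x_0|}r\Big)^{-4}|F|\,dy\,d\tau\ls[F]_r .
\end{equation}
It is also immediate that
\begin{equation}\label{eq:tail}
\int_{B(x_0,r)}\Phi_t(x-y)\,dx\ls\Big(1+\frac{|y-x_0|}r\Big)^{-4}\qquad(t\le r^2).
\end{equation}
By the definition and H\"older's inequality, whenever all indices lie in $(0,1]$,
\begin{equation}\label{eq:holder}
\big\||h|^\lambda\big\|_{\sM_{\lambda\alpha}}=\|h\|_{\sM_\alpha}^\lambda,\qquad
\|hh'\|_{\sM_{\alpha+\alpha'}}\le\|h\|_{\sM_\alpha}\|h'\|_{\sM_{\alpha'}}.
\end{equation}
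Likewise $L^m\hookrightarrow\sM_\alpha$ for $m\ge3/\alpha$. For $r\le1$, the $L^2$ mean of $h$ on a ball of radius $r$ is $\ls r^{-\alpha}\|h\|_{\sM_\alpha}$.

\begin{lemma}\label{lem:max}
For $0<\alpha\le1$ and $\beta\in\R$,
\[
\|\cM h\|_{\sM_\alpha}\ls\|h\|_{\sM_\alpha},\qquad \|S_\beta(\cM f)\|_{\sM_\alpha}\ls\|S_\beta f\|_{\sM_\alpha}.
\]
For fixed $\delta\in(0,1]$, the map $f\mapsto\Phi_t*|f(\delta t)|$ is bounded on $X_\theta$ and on $Y_\theta$.
\end{lemma}

\begin{proof}
Fix $B(x_0,r)$ with $r\le1$. The part of $f$ in $B(x_0,2r)$ is handled by (F3) with $m=2/\alpha$. For the remaining part we use $\Phi_t(x)\le\min\{|x|^{-3},|x|^{-4}\}$ for $t\le1$. By Minkowski's inequality, its contribution to $S_\beta(\cM f)$ on $B(x_0,r)$ is at most a constant times
\[
\int_{|y-x_0|>2r}\min\{|y-x_0|^{-3},|y-x_0|^{-4}\}\,S_\beta f(y)\,dy\ls r^{-\alpha}\|S_\beta f\|_{\sM_\alpha},
\]
as one sees by summing over dyadic annuli. The scalar estimate is the case where $f$ does not depend on $t$ and $\beta=0$. For the last assertion only the $\cC$ norm remains. It follows from $(\Phi_t*|f|)^2\ls\Phi_t*|f|^2$, \eqref{eq:tail} and \eqref{eq:cover}.
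\end{proof}

The next lemma is where the restriction $\theta\le\frac12$ matters.

\begin{lemma}\label{lem:XY}
We have $\|\one_{t\le1}t^{1/2}f\|_{X_\theta}\ls\|f\|_{Y_\theta}$ and $\|\one_{t\le1}f\|_{Y_0}\ls\|f\|_{X_0}$.
\end{lemma}

\begin{proof}
Let $\|f\|_{Y_\theta}=1$ and $V=S_\theta f$. The $L^\infty$ bound is clear. For $r\le1$,
\[
\iint_{Q(x,r)}t|f|^2\le r^{2-2\theta}\int_{B(x,r)}V^2\ls r^3,
\]
and the case $r>1$ follows by covering with unit balls. If $0<\theta\le\frac12$, then for every $T>0$
\[
\int_0^1t^{1-\theta}|f|^2\,dt\le T^{1-2\theta}V^2+CT^{-\theta}.
\]
Choosing $T=V^{-2/(1-\theta)}$ gives $S_{-\theta}(t^{1/2}f)\ls V^{\theta/(1-\theta)}$, which is bounded in $\sM_\theta$ by \eqref{eq:holder}.

For the second estimate, let $\|f\|_{X_0}=1$ and split the time integral at $r^2$. This gives $\int_{B(x,r)}(S_0f)^2\ls r^3(1+|\log r|)\ls r$ for $r\le1$.
\end{proof}

\begin{lemma}\label{lem:embed}
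Let $0\le\theta\le\frac12$. The following embeddings are continuous.
\begin{enumerate}
\item[(a)] $\dot B^{3/p-1}_{p,\infty}\subset\cU_\theta$ if $\theta<\frac3p$, and $\dot W^{3/p-1,p}\subset\cU_\theta$ if $\theta\le\frac3p$ and $1<p\le\infty$.
\item[(b)] Let $s\ge\frac3q-2$. Then $B^s_{q,\infty}\subset\cW_\theta$ if $s>-1-\theta$, and $W^{s,q}\subset\cW_\theta$ if $s\ge-1-\theta$ and $1<q<\infty$.
\item[(c)] $BMO^{-1}+L^\infty\subset\cW_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (c) follows from Lemma \ref{lem:XY}. The spaces in (a) embed in $BMO^{-1}$ and those in (b) embed in $B^{-2}_{\infty,\infty}$. So only the square functions need to be estimated, and in (a) we may assume $\theta>0$.

In the Sobolev cases, $\dot W^{3/p-1,p}\subset W^{\theta-1,3/\theta}$, and $W^{s,q}\subset W^{-1-\theta,m}$ with $m=\max\{q,\frac3{1-\theta}\}$. We conclude by (F1) and $L^m\subset\sM_\alpha$ for $m\ge3/\alpha$.

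In the Besov cases, put $(k,\alpha)=(1,\theta)$ for (a) and $(k,\alpha)=(2,1-\theta)$ for (b). Take $\lambda>\alpha$ close to $\alpha$. Put $m=3/\lambda$ for (a) and $m=\max\{q,3/\lambda\}$ for (b). Then $m\ge2/\alpha$ and the space embeds in $B^{\lambda-k}_{m,\infty}$. For data of norm one, the heat extension $f$ therefore satisfies
\[
\|f(t)\|_m\ls t^{\frac{\lambda-k}2},\qquad \|f(t)\|_\infty\ls t^{-\frac k2}\qquad(t\le1).
\]
Use the first bound for $t<r^2$ and the second for $t>r^2$. By Minkowski's inequality, the square of the $L^{2/\alpha}$ mean of $S_{k-1-\alpha}f$ on a ball of radius $r\le1$ is at most a constant times
\[
r^{-\frac6m}\int_0^{r^2}t^{\lambda-\alpha-1}\,dt+\int_{r^2}^1t^{-1-\alpha}\,dt\ls r^{-2\alpha}.\qedhere
\]
\end{proof}

\section{The linearized micropolar system}

For $\zeta=\xi+i\eta\in\mathbb C^3$, write $\zeta^2=\zeta\cdot\zeta$ and $R(\zeta)v=i\zeta\times v$. The symbol of $G(t)$ is the entire function $\wh G(t,\zeta)=e^{-tA(\zeta)}$, where
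\[
A(\zeta)=\begin{pmatrix}a\zeta^2I&-bR(\zeta)\\-bR(\zeta)&\cL(\zeta)\end{pmatrix},\qquad \cL(\zeta)=(\mu\zeta^2+2b)I+\kappa\,\zeta\otimes\zeta .
\]
Since $\bP R=R\bP=R$, the operators $G(t)$ and $\Pi$ commute. Let $G_{kl}$, $k,l\in\{1,2\}$, be the $3\times3$ blocks of $G$. Let $K_{kl}(t,x)$ denote the kernels of the blocks of $G(t)\Pi\partial_i$, with the index $i$ suppressed. Put
\[
\gamma_{11}=1,\qquad\gamma_{12}=\gamma_{21}=\min\{t^{\frac12},t^{-\frac12}\},\qquad\gamma_{22}=\min\{1,t^{-1}\}.
\]

\begin{proposition}\label{prop:green}
There is $\delta\in(0,1]$ such that, for all $t>0$,
\begin{gather}
|G_{kl}(t)f|\ls\gamma_{kl}(t)\,\Phi_t*|e^{\delta t\Delta}f|,\label{eq:factor}\\
|G_{kl}(t,x)|\ls\gamma_{kl}(t)\Phi_t(x),\qquad |K_{kl}(t,x)|\ls\gamma_{kl}(t)(t^{\frac12}+|x|)^{-4}.\label{eq:kernel}
\end{gather}
Moreover,
\begin{equation}\label{eq:HJ}
G_{12}(t)f=H(t)\nabla\times f,\qquad G_{22}(t)f=e^{-t\cL(D)}f+J(t)\nabla\times f.
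\end{equation}
Here $H$, $J$ and $e^{-t\cL(D)}$ are convolution operators that satisfy \eqref{eq:factor} with $\gamma_{kl}$ replaced by $\min\{t,1\}$, $\min\{t^{3/2},t^{-1/2}\}$ and $e^{-2bt}$ respectively.
\end{proposition}

\begin{proof}
For real $\xi$, the matrices $R(\xi)$ and $A(\xi)$ are Hermitian. Since
\[
2b|\xi||v_1||v_2|\le\tfrac b2|\xi|^2|v_1|^2+2b|v_2|^2\quad\text{and}\quad a-\tfrac b2=\nu,
\]
we have $A(\xi)\ge c_0|\xi|^2$ with $c_0=\min\{\nu,\mu\}$. The Hermitian part of $A(\xi+i\eta)$ is
\[
A(\xi)-\diag\big(a|\eta|^2I,\ \mu|\eta|^2I+\kappa\,\eta\otimes\eta\big).
\]
The coupling terms contribute nothing involving $\eta$ to it. Hence, in operator norm,
\begin{equation}\label{eq:symbol}
|\wh G(t,\zeta)|\le\cE(t):=e^{-c_0t|\xi|^2+(a+\mu+\kappa)t|\eta|^2},\qquad |e^{-t\cL(\zeta)}|\le e^{-2bt}\cE(t).
\end{equation}
The matrices $R$ and $\cL$ commute. Duhamel's formula for $\partial_t\wh G=-A\wh G=-\wh GA$ gives
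\[
\wh G_{21}(t)=b\int_0^te^{-(t-\tau)\cL}R\,\wh G_{11}(\tau)\,d\tau,
\]
and it gives \eqref{eq:HJ} with
\[
\wh H(t)=b\int_0^t\wh G_{11}(\tau)e^{-(t-\tau)\cL}\,d\tau,\qquad \wh J(t)=b\int_0^te^{-(t-\tau)\cL}R\,\wh H(\tau)\,d\tau .
\]
Since $\cE(t-\tau)\cE(\tau)=\cE(t)$, we obtain, with $t_*=\min\{t,1\}$,
\begin{equation}\label{eq:offdiag}
|\wh H|\ls t_*\cE,\qquad|\wh G_{12}|+|\wh G_{21}|\ls t_*|\zeta|\cE,\qquad|\wh J|\ls t_*^2|\zeta|\cE .
\end{equation}

Suppose an entire symbol is bounded by $e^{-ct|\xi|^2+Ct|\eta|^2}$. Shifting the contour to $\eta=x/(2Ct)$ shows that its kernel is $O(t^{-3/2}e^{-|x|^2/(4Ct)})$, hence $O(\Phi_t)$. Bounds of this form survive multiplication by $t^{1/2}|\zeta|$, and by $e^{\delta t\zeta^2}$ with $\delta=\min\{1,c_0/2\}$. So $G_{kl}(t)$ is $e^{\delta t\Delta}$ followed by convolution with a kernel that is $O(\gamma_{kl}\Phi_t)$. The same argument applies to $H$, $J$ and $e^{-t\cL(D)}$. This proves \eqref{eq:factor}. Finally, \eqref{eq:kernel} follows from (F2) and $\Phi_t*\Phi_t\ls\Phi_t$.
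\end{proof}

\begin{proposition}\label{prop:linear}
For $0\le\theta\le\frac12$, $\|G(t)z_0\|_{Z_\theta}\ls\|z_0\|_{(\theta)}$.
\end{proposition}

\begin{proof}
Let $\|z_0\|_{(\theta)}=1$. The term $G_{11}u_0$ is bounded in $X_\theta$ by \eqref{eq:factor} and Lemma \ref{lem:max}. Next, $\|G_{21}(t)u_0\|_\infty\ls\min\{1,t^{-1}\}$, which implies a bound in $Y_\theta$. For $t\le1$, the terms $G_{22}\omega_0$ and $G_{12}\omega_0$ are handled by \eqref{eq:factor} and Lemmas \ref{lem:max} and \ref{lem:XY}.

For $t\ge1$ the square functions play no role, and $\|e^{\delta t\Delta}\omega_0\|_\infty\ls1$. Thus $\|G_{22}(t)\omega_0\|_\infty\ls t^{-1}$. By \eqref{eq:HJ},
\[
|G_{12}(t)\omega_0|\ls\Phi_t*|e^{\delta(t-\frac12)\Delta}v|,\qquad v=\nabla\times e^{\frac\delta2\Delta}\omega_0 .
\]
As the curl of a bounded field, $v$ is bounded in $BMO^{-1}$. Hence $\one_{t\ge1}e^{\delta(t-1/2)\Delta}v$ is bounded in $X_0$, and Lemma \ref{lem:max} concludes the proof.
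\end{proof}

\begin{proposition}\label{prop:L2}
Let $z=(u,\omega)$ with $u\in X_0$, and let $z'\in L^2(\R^+\times\R^3)$ be such that the integral defining $\cB(z,z')$ converges absolutely. Then
\[
\|\cB(z,z')\|_{L^2_{t,x}}\ls\|u\|_{X_0}\|z'\|_{L^2_{t,x}}.
\]
\end{proposition}

\begin{proof}
By truncation and Fatou's lemma, we may assume that $z'$ has compact time support in $(0,\infty)$. Let $F=u_iz'$ and $\mathbf A=A(D)$. The operator $\mathbf A$ is self-adjoint and $\|\partial_if\|_2\ls\|\mathbf A^{1/2}f\|_2$. Since $\Pi$ commutes with $G$ and is bounded on $L^2$, it suffices to estimate
\[
\int_0^t\mathbf A^{\frac12}e^{-(t-\tau)\mathbf A}F(\tau)\,d\tau=\mathbf A^{\frac12}e^{-t\mathbf A}h+\int_0^\infty k_{\mathbf A}(t,\tau)\,\tau^{\frac12}F(\tau)\,d\tau,
\]
where
\[
h=\int_0^\infty G(\tau)F(\tau)\,d\tau,\qquad k_\lambda(t,\tau)=\Big(\frac\lambda\tau\Big)^{\frac12}\big(\one_{\tau<t}\,e^{-\lambda(t-\tau)}-e^{-\lambda(t+\tau)}\big).
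\]
We have $|k_1|\ls e^{-|t-\tau|}$ on $\{\tau<t\}$, and $k_1$ is square integrable on $\{\tau>t\}$. So $k_1$ defines a bounded operator on $L^2(\R^+)$. Since $k_\lambda(t,\tau)=\lambda k_1(\lambda t,\lambda\tau)$, the same bound holds for every $\lambda>0$. By the spectral theorem, the last integral has $L^2_{t,x}$ norm
\[
\ls\|\tau^{\frac12}F\|_{L^2_{t,x}}\le\|u\|_{X_0}\|z'\|_{L^2_{t,x}}.
\]

The other term has $L^2_{t,x}$ norm at most $\|h\|_2$. For $f\in L^2$, \eqref{eq:kernel} shows that $(G(\cdot)f)^*$ is dominated by the maximal function of $f$. By (F4) and (F3),
\[
|\langle h,f\rangle|\le\|z'\|_{L^2_{t,x}}\Big(\iint|u|^2|G(\tau)f|^2\Big)^{\frac12}\ls\|z'\|_{L^2_{t,x}}\|u\|_\cC\|f\|_2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The bilinear estimate}

\begin{proposition}\label{prop:bilinear}
For $0\le\theta\le\frac12$, $\|\cB(z,z')\|_{Z_\theta}\ls\|z\|_{Z_\theta}\|z'\|_{Z_\theta}$.
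\end{proposition}

\begin{proof}
Let $z$ and $z'$ have norm one. Put $F_1=u\otimes u'$, $F_2=u\otimes\omega'$ and
\[
\cB_{kl}(t)=\int_0^tK_{kl}(t-\tau)*F_l(\tau)\,d\tau=\cB_{kl}^-+\cB_{kl}^+,
\]
where $\cB^-_{kl}$ is the integral over $(0,t/2)$. Then $\cB=(\cB_{11}+\cB_{12},\,\cB_{21}+\cB_{22})$. We claim that
\begin{equation}\label{eq:F}
\begin{aligned}
&\|F_1(t)\|_\infty\le t^{-1},&&[F_1]_r\ls r^3,\\
&\|F_2(t)\|_\infty\le\max\{t^{-\frac32},t^{-\frac54}\},\qquad&&[F_2]_r\ls\max\{r^2,r^3\}.
\end{aligned}
\end{equation}
Only the last bound needs comment. Let $r\le1$. If $\theta=0$, the Cauchy--Schwarz inequality gives $[F_2]_r\ls r^{3/2}r^{1/2}$. If $\theta>0$, then $\int_0^1|F_2|\,dt\le S_{-\theta}u\,S_\theta\omega'$, which is bounded in $\sM_1$ by \eqref{eq:holder}. For $r>1$, use unit balls for $t\le1$ and the integrability of $t^{-5/4}$ for $t>1$.

\smallskip
\emph{Step 1: $L^\infty$ bounds.} By \eqref{eq:kernel} and \eqref{eq:cover},
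\[
\|\cB^-_{kl}(t)\|_\infty\ls\gamma_{kl}(t)\,t^{-2}[F_l]_{\sqrt t},\qquad
\|\cB^+_{kl}(t)\|_\infty\ls\sup_{[t/2,t]}\|F_l\|_\infty\int_0^t\gamma_{kl}(\tau)\tau^{-\frac12}\,d\tau.
\]
In particular the integrals converge absolutely. By \eqref{eq:F}, $\|\cB_{kl}^\pm(t)\|_\infty$ is bounded by a constant times the following entries:
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
&\cB_{11}&\cB_{12}&\cB_{21}&\cB_{22}\\ \hline
t\le1&t^{-1/2}&t^{-1/2}&1&t^{-1}\\
t\ge1&t^{-1/2}&t^{-1}&t^{-1}\log(2t)&t^{-5/4}
\end{array}
\end{equation}
This gives all the required $L^\infty$ bounds, and the full $Y_\theta$ bound for $\cB_{21}$.

\smallskip
\emph{Step 2: the $\cC$ norm of $\cB_{12}$.} Let $t\le r^2\le1$. Since $|K_{12}(\tau)|\ls\Phi_\tau$, \eqref{eq:tail} and \eqref{eq:cover} give
\[
\int_{B(x_0,r)}|\cB_{12}(t)|\,dx\ls[F_2]_r\ls r^2.
\]
Together with \eqref{eq:table}, this yields $\iint_{Q(x_0,r)}|\cB_{12}|^2\ls r^2\int_0^{r^2}t^{-1/2}dt\ls r^3$. For $r>1$, use unit balls for $t\le1$ and \eqref{eq:table} for $t>1$.

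\smallskip
\emph{Step 3: the $\cC$ norm of $\cB_{11}$, and $\cB_{22}$ when $\theta=0$.} Fix $Q=Q(x_0,r)$ and let $Q^*=(0,r^2)\times B(x_0,2r)$. Split $u'$ into its parts inside and outside $Q^*$. By Proposition \ref{prop:L2}, applied to $(\one_{Q^*}u',0)$, the inner part contributes $O(r^{3/2})$ to $\|\cB_{11}\|_{L^2(Q)}$. By \eqref{eq:kernel} and \eqref{eq:cover}, the contribution of the outer part is pointwise $\ls r^{-4}[F_1]_r\ls r^{-1}$ on $Q$. Hence $\|\cB_{11}\|_\cC\ls1$.

Let $\theta=0$ and $r\le1$, and split $\omega'$ in the same way. The inner part contributes $O(r^{1/2})$ to $\|\cB_{22}\|_{L^2(Q)}$. The contribution of the outer part is pointwise $\ls r^{-4}[F_2]_r\ls r^{-2}$. So $\iint_Q|\cB_{22}|^2\ls r$. By \eqref{eq:table}, the times $r^2<t<1$ add at most $Cr^3\int_{r^2}^1t^{-2}dt\ls r$. Thus $\|S_0\cB_{22}\|_{\sM_1}\ls1$, which completes the case $\theta=0$.

\smallskip
\emph{Step 4: the square functions when $\theta>0$.} Let $t\le1$ and put
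\[
h_1=\cM(S_{-\theta}u\,S_{-\theta}u'),\qquad h_2=\cM(S_{-\theta}u\,S_\theta\omega').
\]
By \eqref{eq:holder} and Lemma \ref{lem:max}, $\|h_1\|_{\sM_{2\theta}}+\|h_2\|_{\sM_1}\ls1$. From \eqref{eq:kernel},
\[
|\cB_{kl}^-(t)|\ls\gamma_{kl}(t)\,t^{-\frac12}\,\cM\Big(\int_0^t|F_l|\,d\tau\Big).
\]
Combining this with \eqref{eq:table}, we get
\[
|\cB_{11}^-|\ls\min\{t^{-\frac12},t^{\theta-\frac12}h_1\},\quad
|\cB_{12}^-|\ls\min\{t^{-\frac12},h_2\},\quad
|\cB_{22}^-|\ls\min\{t^{-1},t^{-\frac12}h_2\}.
\]
For $\alpha,\beta>0$ we have $\int_0^\infty\min\{t^{-\alpha},t^\beta h^2\}\frac{dt}t=Ch^{2\alpha/(\alpha+\beta)}$. Apply this with $(\alpha,\beta)$ equal to $(\theta,\theta)$, $(\theta,1-\theta)$ and $(1-\theta,\theta)$. We obtain
\[
S_{-\theta}\cB_{11}^-\ls h_1^{\frac12},\qquad S_{-\theta}\cB_{12}^-\ls h_2^\theta,\qquad S_\theta\cB_{22}^-\ls h_2^{1-\theta}.
\]
By \eqref{eq:holder}, these are bounded in $\sM_\theta$, $\sM_\theta$ and $\sM_{1-\theta}$ respectively.

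In $\cB^+_{11}$, $\cB^+_{12}$ and $\cB^+_{22}$ we estimate the factors $u$, $\omega'$ and $u$ respectively in $L^\infty$. Each term is then at most a constant times
\[
\int_{t/2}^t\frac{\cM f(\tau)}{\sqrt{\tau(t-\tau)}}\,d\tau=\int_{1/2}^1\frac{\cM f(\lambda t)}{\sqrt{\lambda(1-\lambda)}}\,d\lambda,
\]
with $f=u'$, $u$ and $\omega'$ respectively. By Minkowski's inequality, $S_\beta$ of this expression is $\ls S_\beta(\cM f)$. Lemma \ref{lem:max} finishes the proof.
\end{proof}

\subsection{Existence}\label{sec:exist}
Let $C_1$ and $C_2$ be the constants in Propositions \ref{prop:linear} and \ref{prop:bilinear}. Take $M=2C_1$ and $c\le(8C_1C_2)^{-1}$. Then $z\mapsto G(t)z_0-\cB(z,z)$ is a $\frac12$-contraction on the ball of radius $Mc$ in $Z_\theta$, and it preserves the ball of radius $M\|z_0\|_{(\theta)}$. Its fixed point is Lipschitz in $z_0$, has $\dv u=0$, and satisfies
\begin{equation}\label{eq:second}
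\|z-G(t)z_0\|_{Z_\theta}\ls\|z_0\|_{(\theta)}^2 .
\end{equation}

For $\varphi\in\cS$ and $\tau\le1$ we have $|G(\tau)\Pi\partial_i\varphi|\le C_\varphi(1+|x|)^{-4}$. Hence \eqref{eq:cover}, \eqref{eq:F} and dominated convergence show that $\cB(z,z)(t)\to0$ in $\cS'$ as $t\to0$. For $t_0>0$, the function $z^{t_0}=z(t_0+\cdot)$ is bounded, and by the semigroup property
\begin{equation}\label{eq:restart}
z^{t_0}=G(t)z(t_0)-\cB(z^{t_0},z^{t_0}).
\end{equation}
The usual parabolic bootstrap for bounded mild solutions gives smoothness for $t>0$.

By \eqref{eq:kernel} and $\int_0^t(t-\tau)^{-1/2}\tau^{-1/2}d\tau=\pi$, we also have
\[
\|\cB(z,z)\|_{L^\infty_tL^m}\ls\|u\|_{X_0}\|z\|_{L^\infty_tL^m},\qquad 1\le m\le\infty.
\]
After decreasing $c$, the Picard iterates are therefore bounded in $L^\infty_tL^m$ whenever $z_0\in L^m$. In particular, for Schwartz data $z\in L^\infty_t(L^2\cap L^\infty)$, so $z$ is the classical solution.

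\subsection{Uniqueness}
Let $z'$ be as in the theorem. The value $\cB(z,z)(t)$ depends only on earlier times. So the contraction estimate applies to $\one_{t<T}z$ and $\one_{t<T}z'$, and it gives $z=z'$ on $(0,T)$. Both solutions are bounded for $t\ge T/2$. By \eqref{eq:restart} and \eqref{eq:kernel},
\[
\|(z-z')(t)\|_\infty\le C\int_{T/2}^t(t-\tau)^{-\frac12}\|(z-z')(\tau)\|_\infty\,d\tau,
\]
and hence $z=z'$ for all times.

\subsection{Proof of \eqref{eq:persist}}
The space $BMO^{-1}$ is stable under convolution with $L^1$ kernels, which handles $G_{11}(t)u_0$. By \eqref{eq:HJ}, $G_{12}(t)\omega_0$ is a sum of first derivatives of functions bounded by
\[
C\min\{t,1\}\|e^{\delta t\Delta}\omega_0\|_\infty\ls\|\omega_0\|_{\cW_0}.
\]
Next, $\cB_{1l}(t)$ is a sum of terms $\bP\partial_i\int_0^tG_{1l}(t-\tau)F_l\,d\tau$. As in Step 1, this integral is bounded in $L^\infty$ by a constant times
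\[
\gamma_{1l}(t)\,t^{-\frac32}[F_l]_{\sqrt t}+\sup_{[t/2,t]}\|F_l\|_\infty\int_0^t\gamma_{1l}(\tau)\,d\tau\ls\|z\|_{Z_0}^2.
\]
Since $\bP\partial_i$ maps $L^\infty$ to $BMO^{-1}$, we get
\begin{equation}\label{eq:bmo}
\sup_{t>0}\|(\cB_{11}+\cB_{12})(t)\|_{BMO^{-1}}\ls\|z\|_{Z_0}^2 .
\end{equation}
This proves the bound for $u$.

For $\omega$, note that $\|z^{t_0}\|_{Z_0}\ls\|z\|_{Z_0}$. For the $\cC$ norm, use the $L^\infty$ bound if $r^2\le t_0$ and the box $Q(x,2r)$ otherwise; the other terms are immediate. By \eqref{eq:restart}, $\|G(t)z(t_0)\|_{Z_0}\ls\|z\|_{Z_0}$. We have $|A(\zeta)|\ls1+|\zeta|^2$. So for a small $\delta'>0$ and $t\le1$, the symbol $e^{-t\zeta^2}e^{\delta'tA(\zeta)}$ has a kernel that is $O(\Phi_t)$, as in Proposition \ref{prop:green}. Therefore
\[
|e^{t\Delta}\omega(t_0)|\ls\Phi_t*|G(\delta't)z(t_0)|\qquad(t\le1).
\]
Lemmas \ref{lem:max} and \ref{lem:XY} now give $\|\omega(t_0)\|_{\cW_0}\ls\|z\|_{Z_0}$. \qed

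\section{Proof of Theorem \ref{thm:range}}

Part (i) follows from Lemma \ref{lem:embed}. In case (W) take $\theta=\theta_p$, and in case (B) take $\theta$ slightly smaller than $\theta_p$.

For the other two parts we need the high frequency limit of $G$. Let $D_N=\diag(I,N^{-1}I)$. As $N\to\infty$,
\[
N^{-2}D_NA(N\xi)D_N^{-1}\longrightarrow\begin{pmatrix}a|\xi|^2I&-bR(\xi)\\0&\mu|\xi|^2I+\kappa\,\xi\otimes\xi\end{pmatrix}.
\]
Put $\varrho(\lambda)=b\int_0^\lambda e^{-a\tau-\mu(\lambda-\tau)}d\tau$, which is positive for $\lambda>0$. Taking exponentials, we find that at the point $(\lambda N^{-2},N\xi)$, locally uniformly in $\xi\ne0$,
\begin{equation}\label{eq:limit}
\begin{aligned}
&\wh G_{11}\to e^{-a\lambda|\xi|^2}I,\qquad&&N\wh G_{12}\to|\xi|^{-2}\varrho(\lambda|\xi|^2)R(\xi),\\
&\wh G_{21}\to0,&&\wh G_{22}\to e^{-\lambda(\mu|\xi|^2I+\kappa\,\xi\otimes\xi)}.
\end{aligned}
\end{equation}

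\subsection{Proof of (ii)}
We first choose two parameters.
\begin{itemize}
\item If $p\le6$, take $\theta=\frac12$ and $\iota=0$.
\item If $p>6$, take $\iota=1$. In case (B) let $\theta=\frac3p$. In case (W) choose $\theta\in(\frac3p,\frac12)$ with $s<-1-\theta$.
\end{itemize}
In all cases $0<\theta\le\frac12$ and $s\le-1-\theta$.

Fix a real $\phi\in\cS\setminus\{0\}$ with $\wh\phi$ supported in the unit ball. The vector $\bh=(0,1,i)$ satisfies
\[
e_1\cdot\bh=0,\qquad R(e_1)\bh=\bh,\qquad \re(\bh\otimes\bar\bh)=\diag(0,1,1).
\]
Let $w_N=\re(e^{iNx_1}\phi\,\bh)$. For $n\ge4$ and a small $\eps>0$, define
\[
u_0^n=\frac{\iota\eps}{\sqrt n}\sum_NN^{1-\theta}\bP w_N,\qquad\omega_0^n=\frac\eps{\sqrt n}\sum_NN^{1+\theta}w_N,
\]
where $N$ runs over $2^{n+1},\dots,2^{2n}$. These are Schwartz functions. The norms in $E$ of the two terms with index $N$ are $O(\iota n^{-1/2}N^{3/p-\theta})$ and $O(n^{-1/2}N^{s+1+\theta})$. In case (B) the norm of the sum is comparable to the largest of these. In case (W) the exponents that occur are negative. In both cases $z_0^n\to0$ in $E$.

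On the other hand, $\|e^{t\Delta}w_N\|_\infty+\|e^{t\Delta}\bP w_N\|_\infty\ls e^{-cN^2t}$. For $\beta>-1$,
\[
\int_0^\infty t^\beta\Big(\sum_NN^{1+\beta}e^{-cN^2t}\Big)^2dt\ls\sum_{N,N'}\Big(\frac{NN'}{N^2+N'^2}\Big)^{1+\beta}\ls n .
\]
Using this with $\beta=-\theta,0,\theta$, and $\sum_NN^ke^{-cN^2t}\ls t^{-k/2}$ for $k=1,2$, we obtain $\|z_0^n\|_{(\theta)}\ls\eps$ uniformly in $n$. For small $\eps$, Section \ref{sec:exist} provides global classical solutions $z^n$. Write $(u_L,\omega_L)=G(t)z_0^n$. By \eqref{eq:second} and \eqref{eq:F},
\begin{equation}\label{eq:cubic}
[u^n\otimes\omega^n-u_L\otimes\omega_L]_1\ls\eps^3 .
\end{equation}

The divergence of $\omega$ satisfies a scalar equation without curl terms:
\[
\big(\partial_t-(\mu+\kappa)\Delta+2b\big)\dv\omega=-\sum_{i,j}\partial_i\partial_j(u_i\omega_j).
\]
Let $\Theta(t)=e^{-2bt}e^{(\mu+\kappa)t\Delta}$ and $\psi=\phi^2$, and fix $t\in(0,1]$. The spectrum of $\psi$ lies in $\{|\xi|\le2\}$, so it misses that of $\omega_0^n$. By \eqref{eq:cubic} and \eqref{eq:cover},
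\begin{equation}\label{eq:In}
\langle\dv\omega^n(t),\psi\rangle=-I_n+O(\eps^3),\qquad I_n=\int_0^t\!\!\int u_L\otimes\omega_L:\nabla^2\Theta(t-\tau)\psi\,dx\,d\tau,
\end{equation}
uniformly in $n$ and $t$.

To compute $I_n$, write
\[
(u_L,\omega_L)(\tau,x)=\frac\eps{\sqrt n}\sum_N\re\Big(e^{iNx_1}\big(N^{1-\theta}U_N,\ N^{1+\theta}V_N\big)(N^2\tau,x)\Big).
\]
Here, with all symbols evaluated at $(\lambda N^{-2},Ne_1+\xi)$,
\begin{align*}
\wh U_N(\lambda,\xi)&=\big(\iota\,\wh G_{11}\wh\bP+N^{2\theta}\wh G_{12}\big)\bh\,\wh\phi(\xi),\\
\wh V_N(\lambda,\xi)&=\big(\iota N^{-2\theta}\wh G_{21}\wh\bP+\wh G_{22}\big)\bh\,\wh\phi(\xi).
\end{align*}
By \eqref{eq:symbol} and \eqref{eq:offdiag}, $|U_N|+|V_N|\ls e^{-c\lambda}$. By \eqref{eq:limit}, for each $\lambda>0$ and uniformly in $x$,
\[
U_N\to\ell(\lambda)\phi\,\bh,\qquad V_N\to e^{-\mu\lambda}\phi\,\bh,
\]
where $\ell(\lambda)=e^{-a\lambda}$ if $\iota=1$, and $\ell=\varrho$ if $\iota=0$.

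Products of terms with $N\ne N'$, and terms carrying $e^{\pm2iNx_1}$, have spectrum disjoint from that of $\psi$. Hence
\[
I_n=\frac{\eps^2}{2n}\sum_N\int_0^{N^2t}\!\!\int\re\big(U_N\otimes\overline{V_N}\big)(\lambda,x):\nabla^2\Theta(t-\lambda N^{-2})\psi\,dx\,d\lambda .
\]
The sum has $n$ terms, and by dominated convergence they have a common limit as $N\to\infty$. Thus
\begin{align*}
\lim_{n\to\infty}I_n&=\frac{\eps^2}2\int_0^\infty\ell(\lambda)e^{-\mu\lambda}\,d\lambda\int\psi\,(\partial_2^2+\partial_3^2)\Theta(t)\psi\,dx\\
&=-c_1\eps^2\big\|(\partial_2,\partial_3)\Theta(t/2)\psi\big\|_2^2
\end{align*}
with $c_1>0$. The last norm is bounded below for $t\in(0,1]$. By \eqref{eq:In},
\[
\liminf_{n\to\infty}\langle\dv\omega^n(t),\psi\rangle\ge c_2\eps^2-C\eps^3>0\qquad\text{for all }t\in(0,1],
\]
once $\eps$ is fixed small enough. \qed

\subsection{Proof of (iii)}
Fix a real field $v\in\cS$ with spectrum in $\{1\le|\xi|\le2\}$ and $\nabla\times v\ne0$. Let $N=2^n$, $t_n=N^{-2}$ and
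\[
u_0^n=0,\qquad\omega_0^n=\eps N^2v(Nx).
\]
Then $\|z_0^n\|_E\ls N^{2+s-3/q}\to0$, while $\|\omega_0^n\|_{\cW_0}\ls\|\omega_0^n\|_{W^{-1,3}}\ls\eps$. So Theorem \ref{thm:main} applies with $\theta=0$. By \eqref{eq:limit}, the linear part $u_L=G_{12}(t)\omega_0^n$ satisfies
\[
N^{-1}u_L(t_n,x/N)\longrightarrow\eps\,(-\Delta)^{-1}\varrho(-\Delta)\nabla\times v\not\equiv0
\]
uniformly in $x$. Its spectrum lies in $\{N\le|\xi|\le2N\}$, so $\|u_L(t_n)\|_{\dot B^{-1}_{\infty,\infty}}\ge c_3\eps$ for large $n$. By \eqref{eq:bmo}, $\|(u^n-u_L)(t_n)\|_{\dot B^{-1}_{\infty,\infty}}\ls\eps^2$. It remains to fix $\eps$ small. \qed

\section{Proof of Theorem \ref{thm:besov}}

Assume \eqref{eq:sigma}. Choose $m$ with $\max\{p,3\}<m\le2p$ and $\sigma<6/m$. Then
\[
E^{p,\sigma}\hookrightarrow\dot B^{\frac3m-1}_{m,\infty}\times B^s_{m,\infty},\qquad s=\tfrac3m-1-\sigma .
\]
Here $s\ge\frac3m-2$ and $s>-1-\theta_m$. By Theorem \ref{thm:range}(i), Theorem \ref{thm:main} applies to small data in $E^{p,\sigma}$.

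To estimate the solution we use a Kato-type norm. Put $\rho(t)=\min\{t,1\}^{\sigma/2}$, $d=\frac12-\frac3{2m}>0$ and
\[
\|z\|_*=\sup_{t>0}t^d\big(\|u(t)\|_m+\rho(t)\|\omega(t)\|_m\big),\qquad|z|_{j,r}=\|\Delta_ju\|_r+\rho(4^{-j})\|\Delta_j\omega\|_r .
\]
We shall use
\begin{equation}\label{eq:rho}
\gamma_{12}\le\rho,\qquad\frac{\rho(t)}{\rho(\tau)}\le\max\Big\{1,\frac t\tau\Big\}^{\frac\sigma2},\qquad2d+\frac\sigma2<1 .
\end{equation}
The first inequality comes from $\sigma\le1$, and the last from $\sigma<6/m$. By \eqref{eq:factor}, (F1) and \eqref{eq:rho},
\begin{equation}\label{eq:block}
|G(t)z_0|_{j,r}\ls e^{-c4^jt}|z_0|_{j,r},\qquad1\le r\le\infty .
\end{equation}
So $G(t)$ is uniformly bounded on $E^{p,\sigma}$. By Bernstein's inequality,
\[
\|G(t)z_0\|_*\ls\sup_{t>0}\sum_j(4^jt)^d\big(1+(4^jt)^{\frac\sigma2}\big)e^{-c4^jt}\,\|z_0\|_{E^{p,\sigma}}\ls\|z_0\|_{E^{p,\sigma}} .
\]

Next, for $F_1=u\otimes u$ and $F_2=u\otimes\omega$,
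\[
\|F_1(\tau)\|_{m/2}+\rho(\tau)\|F_2(\tau)\|_{m/2}\ls\tau^{-2d}\|z\|_*^2 .
\]
By \eqref{eq:kernel} and Young's inequality, $K_{kl}(t)$ maps $L^{m/2}$ to $L^m$ with norm $\ls\gamma_{kl}(t)t^{d-1}$. Also $\gamma_{12}(t-\tau)\le\rho(t)$. Hence
\[
\|\cB(z,z)\|_*\ls\|z\|_*^2\,\sup_{t>0}t^d\int_0^t(t-\tau)^{d-1}\tau^{-2d}\Big(\frac t\tau\Big)^{\frac\sigma2}d\tau\ls\|z\|_*^2 .
\]
For small data the Picard iterates are therefore bounded in this norm, and Fatou's lemma gives $\|z\|_*\ls\|z_0\|_{E^{p,\sigma}}$. Finally, by \eqref{eq:block} and \eqref{eq:rho},
\begin{align*}
|\cB(z,z)(t)|_{j,m/2}&\ls2^j\|z\|_*^2\int_0^te^{-c4^j(t-\tau)}\tau^{-2d}\big(1+(4^j\tau)^{-\frac\sigma2}\big)\,d\tau\\
&\ls2^{j(1-\frac6m)}\|z\|_*^2 .
\end{align*}
Since $m/2\le p$, Bernstein's inequality gives $\|\cB(z,z)(t)\|_{E^{p,\sigma}}\ls\|z_0\|_{E^{p,\sigma}}^2$. This proves the estimate.

Now suppose that \eqref{eq:sigma} fails. Apply Theorem \ref{thm:range} in case (B) with $q=p$ and $s=\frac3p-1-\sigma$. If $\sigma>1$, then \eqref{eq:C1} fails. Otherwise $\frac6p\le\sigma\le1$, so $p\ge6$ and \eqref{eq:C2} fails. The data of Section 5 have spectrum in $\{|\xi|\ge1\}$, so they tend to $0$ in $E^{p,\sigma}$. The solutions do not tend to $0$ in $L^\infty_tE^{p,\sigma}$, because $E^{p,\sigma}$ embeds in $\dot B^{-1}_{\infty,\infty}\times\cS'$. \qed

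\section{Proof of Theorem \ref{thm:large}}

Let $\Gamma=\|\nabla g\|_\infty$. We have $\Omega=e^{-t\cL(D)}g$, so $\|\nabla\Omega(t)\|_\infty\ls\Gamma e^{-2bt}$ by Proposition \ref{prop:green}. In view of \eqref{eq:HJ}, the mild equation for $z=(u,\omega-\Omega)$ is
\begin{equation}\label{eq:pert}
z+\cT z=y-\cB(z,z),
\end{equation}
where
\begin{align*}
y&=G(t)(u_0,\omega_0)+\big(H(t)\nabla\times g,\ J(t)\nabla\times g\big),\\
\cT z&=\int_0^tG(t-\tau)\big(0,\ u\cdot\nabla\Omega\big)(\tau)\,d\tau .
\end{align*}
By Proposition \ref{prop:green} and Lemma \ref{lem:max}, up to the factor $\|\nabla\times g\|_{BMO^{-1}}$, the function $H(t)\nabla\times g$ is bounded in $X_0$ and is uniformly bounded for $t\le1$. Up to the same factor, $\|J(t)\nabla\times g\|_\infty\ls\min\{1,t^{-1}\}$. Hence
\[
\|y\|_{Z_\theta}\ls\|(u_0,\omega_0)\|_{(\theta)}+\|\nabla\times g\|_{BMO^{-1}} .
\]

The operator $\cT$ need not be small, but it is of Volterra type. Put
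\[
I_z(t)=\int_0^te^{-b\tau}\|u(\tau)\|_\infty\,d\tau,\qquad\text{so that}\qquad I_z(\infty)\ls\|z\|_{Z_\theta}.
\]
By \eqref{eq:kernel}, the two components of $\cT z(t)$ are bounded in $L^\infty$ by $C\Gamma(1+t)^{-1/2}I_z(t)$ and $C\Gamma(1+t)^{-1}I_z(t)$. By Proposition \ref{prop:linear}, $\|G_{12}(\cdot)f\|_\cC\ls\|f\|_\infty$, and a delay in time does not increase the $\cC$ norm. Minkowski's inequality thus bounds the $\cC$ norm of the first component by $C\Gamma I_z(\infty)$. Altogether,
\[
\|\cT z\|_{Z_\theta}\le C\Gamma I_z(\infty),\qquad I_{\cT z}(t)\le C\Gamma\int_0^te^{-b\tau}I_z(\tau)\,d\tau .
\]
Iterating the second inequality, we get $\|\cT^{n+1}\|\le(C\Gamma)^{n+1}/n!$ with a larger $C$. So $I+\cT$ is invertible on $Z_\theta$, and its inverse has norm at most $e^{2C\Gamma}$. By Proposition \ref{prop:bilinear}, the map
\[
z\mapsto(I+\cT)^{-1}\big(y-\cB(z,z)\big)
\]
is a contraction on the ball of radius $2e^{2C\Gamma}\|y\|_{Z_\theta}$, provided $e^{4C\Gamma}\|y\|_{Z_\theta}$ is small enough. Its fixed point solves \eqref{eq:pert}. \qed

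\end{document}
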